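\documentclass[a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\arabic*),topsep=2pt,itemsep=2pt}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\len}{len}
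\newcommand{\Lt}{\otimes^{\mathbb L}}
\newcommand{\mbN}{\mathbb N}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcI}{\mathcal I}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcU}{\mathcal U}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Local Constancy of Derived Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Mihatsch \cite[Theorem 1.2]{Mi} proved that intersection numbers on formal schemes are locally constant in profinite families, provided that the families are perfect and flat and that their schematic intersection is proper and locally constant. His theorem extends \cite[Theorem 5.5]{Zh} and enters the proof of the Arithmetic Fundamental Lemma (AFL); see \cite{Li} for another recent use. In this article we give a necessary and sufficient condition on a family for its derived intersections themselves, and not only their Euler characteristics, to be locally constant. We also show that continuous families of reduced or Cohen--Macaulay cycles satisfy this condition automatically. We state the numerical consequence first.

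Let $W$ be a complete discrete valuation ring, $\mcM$ a locally noetherian formal scheme over $\Spf W$ and $S$ a topological space. A family $(\mcY_s)_{s\in S}$ of closed formal subschemes of $\mcM$ is \emph{continuous} if $s\mapsto\mcY_s\cap V(\mcI)$ is locally constant for every ideal of definition $\mcI$ of every quasi-compact open of $\mcM$. Given $r$ families $(\mcZ_{i,s})$, put
\[
\mcZ_s:=\mcZ_{1,s}\cap\dots\cap\mcZ_{r,s},\qquad
K(s):=\mcO_{\mcZ_{1,s}}\Lt_{\mcO_\mcM}\cdots\Lt_{\mcO_\mcM}\mcO_{\mcZ_{r,s}}\in D(\mcM).
\]
Here $D(\mcM)$ is the derived category of the underlying ringed space. If $\mcZ_s$ is a proper scheme over $\Spec W$ and $K(s)$ is bounded, then the intersection number
\[
\Int(s):=\sum_{i,j}(-1)^{i+j}\len_WH^i\big(\mcZ_s,H^j(K(s))\big)
\]
is defined.

\begin{cor}\label{corMain}
Assume that $\mcM$ is covered by formal spectra of excellent regular rings. For $1\le i\le r$, let $(\mcZ_{i,s})$ be a continuous family whose members have pure codimension $c_i$ and are either all reduced or all Cohen--Macaulay. Assume that the $\mcZ_s$ lie in one quasi-compact open of $\mcM$. Then the set of $s$ for which $\mcZ_s$ is a proper scheme over $\Spec W$ is open, and $\Int(s)$ is locally constant on it.
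\end{cor}

We now turn to the general results. The \emph{Hilbert function} of a noetherian local ring $(R,\fm)$ is $n\mapsto\len R/\fm^n$, and that of the zero ring is $0$. We call a family $(\mcY_s)$ \emph{stable} if it is continuous and if, for each point $x\in\mcM$, the Hilbert function of $\mcO_{\mcY_s,x}$ is locally constant in $s$. No uniformity in $x$ is required. The following is our main result.

\begin{thm}\label{thmMain}
\begin{enumerate}
\item Let $(\mcZ_{1,s}),\dots,(\mcZ_{r,s})$ be stable families such that the $\mcZ_s$ lie in one quasi-compact open of $\mcM$. If $\mcZ_{s_0}$ is a scheme, then for all $s$ in a neighborhood of $s_0$,
\[
\mcZ_s=\mcZ_{s_0}\qquad\text{and}\qquad K(s)\cong K(s_0)\ \text{ in }D(\mcM).
\]
In particular, if $\Int(s_0)$ is defined, then $\Int(s)$ is defined and constant near $s_0$.
\item Conversely, let $\mcM$ be noetherian and let $(\mcY_s)$ be any family. Assume that the isomorphism class of $\mcO_{\mcY_s}\Lt\mcO_X$ is locally constant for every closed formal subscheme $X\subseteq\mcM$ that is a scheme. Then $(\mcY_s)$ is stable.
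\end{enumerate}
\end{thm}

The complexes in (1) may be unbounded. For the comparison with \cite{Mi}, let $S$ be profinite and let $\mcM_S=S\times\mcM$ be the formal scheme constructed there. Mihatsch's theorem gives the local constancy of $\Int(s)$ for the fibers of closed formal subschemes $\mcZ_1,\dots,\mcZ_r\subseteq\mcM_S$ under three hypotheses:
\begin{enumerate}[label=(Z\arabic*)]
\item The $\mcO_{\mcZ_i}$ are perfect complexes on $\mcM_S$.
\item $\mathcal Tor_j^{\mcO_{\mcM_S}}(\mcO_{\mcZ_i},\mcO_{\mcM_s})=0$ for all $i$, all $s\in S$ and all $j\geq1$.
\item All $\mcZ_s$ are proper schemes over $\Spec W$, and $s\mapsto\mcZ_s$ is locally constant.
\end{enumerate}

\begin{thm}\label{thmStable}
A family $(\mcY_s)$ is stable in each of the following cases.
\begin{enumerate}
\item It is continuous and, for each $x$, the non-zero rings $\widehat\mcO_{\mcY_s,x}$ are reduced and equidimensional, of dimension independent of $s$.
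\item It is continuous and, for each $x$, the non-zero rings $\mcO_{\mcY_s,x}$ are Cohen--Macaulay, of dimension independent of $s$.
\item The space $S$ is profinite, the $\mcY_s$ are the fibers of a closed formal subscheme $\mcY\subseteq\mcM_S$ whose ideal sheaf is of finite type, and one of the following holds: $S$ is sequentially compact (e.g.\ metrizable), or $W$ has infinite residue field, or $\mcY$ satisfies (Z2).
\end{enumerate}
\end{thm}

Parts (1) and (2) and Theorem \ref{thmMain} give Corollary \ref{corMain}. Since (Z1) forces the ideal sheaves to be of finite type, part (3) and Theorem \ref{thmMain} contain Mihatsch's theorem. They weaken (Z1) to a finiteness condition, and (Z3) to quasi-compactness together with a condition on a single fiber. They remove (Z2) when $S$ is metrizable or the residue field is infinite. Perhaps surprisingly, (Z2) cannot be removed for all $S$ and $W$. Example \ref{exSharp} shows this, and also that quasi-compactness is needed. Note that the converse in Theorem \ref{thmMain} concerns derived intersections; we do not characterize the families for which only the numbers are locally constant.

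Section 2 contains the commutative algebra, and Section 3 proves Theorem \ref{thmStable}. Its part (1) is the hardest and uses linkage and big Cohen--Macaulay algebras. In Section 4 we deduce Theorem \ref{thmMain} from a finite determinacy statement, Theorem \ref{thmDet}, in which the ambient space and the base ring may change as well. Section 5 treats the AFL and translates of cycles on singular Rapoport--Zink spaces.

There is a substantial literature on adic perturbations in a fixed local ring. Eisenbud \cite{Ei} studied perturbations of complexes. The invariance of Hilbert functions and normal cones under perturbations of filter-regular sequences is the subject of \cite{ST,MQS,QT}, and that of Bass and Betti numbers is the subject of \cite{Tr}. Duarte \cite{Du} showed that small perturbations with the same Hilbert function preserve any given finite range of Betti numbers; stability is a version of his hypothesis for families. The closest precursor of Theorem \ref{thmStable} (1) that we know is Hironaka's finite determinacy theorem \cite{Hi} for reduced equidimensional \emph{isolated} singularities over a field.

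\section{Perturbations and normal cones}
The aim of this section is to show that normal cones are determined by a finite infinitesimal neighborhood and by conditions at finitely many points.

Let $(Q,\fm)$ be a noetherian local ring and $I\subseteq\fm$ an ideal. Powers of ideals with exponent $\le0$ are understood to be the unit ideal. For an ideal $\fa$, let $\ini_I(\fa)$ be the kernel of $\gr_IQ\to\gr_I(Q/\fa)$. Its part of degree $n$ is the image of $\fa\cap I^n$. For $f\in Q^m$, put $\Rel(f):=\{a\in Q^m\mid a\cdot f=0\}$. The first lemma is a variant of results in \cite{Ei} and \cite[\S3]{CdJ}.

\begin{lem}\label{lemPert}
Let $f\in Q^m$ and $\fa=(f)$. There are integers $c,k\geq1$ with the following property. Let $N>2c$, let $f'\equiv f$ modulo $I^N$, and let $\fa'$ be an ideal containing $(f')$.
\begin{enumerate}
\item We have $\ini_I(\fa)\subseteq\ini_I(\fa')$. If equality holds, then $\fa'\cap I^n\subseteq I^{n-c}\fa'$ for all $n$.
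\item Equality holds if $\fa'=(f')$ and $\Rel(f)\subseteq\Rel(f')+\fm^kQ^m$.
\item Equality holds if $\fa'\subseteq\fa+I^N$ and $\fa'\cap\fm^N\subseteq\fm^k\fa'$.
\end{enumerate}
\end{lem}
\begin{proof}
By Artin--Rees, we can choose $c$ such that for all $n$,
\[
\fa\cap I^n\subseteq I^{n-c}\fa,\qquad \Rel(f)\cap I^nQ^m\subseteq I^{n-c}\Rel(f).
\]
Put $P:=\Rel(f)+I^{c+1}Q^m$ and choose $k$ with $P\cap\fm^kQ^m\subseteq\fm P$. Observe that
\begin{equation}\label{eqCong}
a\cdot f\equiv a\cdot f'\mod I^{n+1}\qquad\text{for }a\in I^{n-c}Q^m.
\end{equation}
Every element of $\fa\cap I^n$ equals $a\cdot f$ for such an $a$, which gives the inclusion in (1). If it is an equality, we obtain $\fa'\cap I^n\subseteq I^{n-c}\fa'+(\fa'\cap I^{n+1})$. Iteration and Krull's intersection theorem finish (1).

We prove (2). If $a\in\Rel(f')$, then $a\cdot f\in\fa\cap I^N\subseteq I^{c+1}\fa$. So $\Rel(f')\subseteq P$. The assumption now gives $\Rel(f)\subseteq\Rel(f')+\fm P$, and Nakayama's lemma yields
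\[
P=\Rel(f')+I^{c+1}Q^m.
\]
Consider $a\cdot f'\in I^n$ with $a\in I^jQ^m$ and $0\le j<n-c$. Then $a\cdot f\in I^{j+c+1}$, so $a\cdot f=b\cdot f$ for some $b\in I^{j+1}Q^m$. Hence
\[
a-b\in I^{j-c}\Rel(f)\subseteq\Rel(f')+I^{j+1}Q^m.
\]
We may thus increase $j$ without changing $a\cdot f'$, until $a\in I^{n-c}Q^m$. Then \eqref{eqCong} shows $\ini_I(\fa')\subseteq\ini_I(\fa)$.

In the situation of (3), we have $\fa'=(f')+(\fa'\cap I^N)\subseteq(f')+\fm\fa'$, so $\fa'=(f')$. If $a\in\Rel(f)$, then $a\cdot f'\in\fa'\cap I^N\subseteq\fm^k(f')$. Therefore (2) applies.
\end{proof}

The next lemma relies on the following theorem of Hochster--Huneke \cite{HH} and, in mixed characteristic, Andr\'e \cite{An}: every complete noetherian local domain $(D,\fm)$ has an algebra $B$ with $\fm B\ne B$ on which every system of parameters of $D$ is a regular sequence. The link between annihilators in Gorenstein rings and the homological conjectures goes back to \cite{SS}, and the last step of the proof follows the idea of solid closure \cite{Ho}.

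\begin{lem}\label{lemBig}
Let $(\Gamma,\fm)$ be a complete Gorenstein local ring with a system of parameters $y=(y_1,\dots,y_d)$. Let $\fb$ be an ideal such that all associated primes of $\Gamma/\fb$ are minimal primes of $\Gamma$, and let $h\in\Gamma$ satisfy $h\fb\subseteq(y)$. Then $h$ is integral over $(y)$ in $\Gamma/\fp$ for every minimal prime $\fp$ with $\fb_\fp\neq0$.
\end{lem}
\begin{proof}
Put $\fc:=\Ann\fb\subseteq\fp$. The submodule $(\Ann\fc)/\fb$ of $\Gamma/\fb$ vanishes at all minimal primes, by duality over artinian Gorenstein rings. So $\Ann\fc=\fb$. The module $E:=H^d_\fm(\Gamma)$ is an injective hull of the residue field. Generators of $\fc$ give an exact sequence $0\to\fb\to\Gamma\to\Gamma^n$, whose Matlis dual shows that the elements of $E$ killed by $\fb$ form the submodule $\fc E$. The image of $h$ under $\Gamma/(y)\to E$ therefore lies in $\fp E$.

Let $B$ be an algebra as above for $D=\Gamma/\fp$, which has dimension $d$. The map $B/yB\to H^d_\fm(B)=E\otimes_\Gamma B$ is injective because $y$ is regular on $B$. It follows that $h\in yB$ and that $E\otimes_\Gamma B\neq0$. The Matlis dual of the latter module is $\Hom_\Gamma(B,\Gamma)$, so there is a non-zero linear map $B\to\Gamma$. Its image $L$ is a finite $D$-module. It is faithful since $\Gamma$ has no embedded primes, and $hL\subseteq(y)L$. The determinant trick finishes the proof.
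\end{proof}

\begin{defn}\label{defAlike}
Two noetherian local rings are \emph{alike} if one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item They have the same Hilbert function.
\item They are Cohen--Macaulay of the same dimension.
\item Their completions are reduced and equidimensional of the same dimension.
\end{enumerate}
\end{defn}

This notion only depends on the completions of the two rings.

\begin{prop}\label{propLocal}
Let $Q$ be a complete regular local ring and let $\fa,I\subseteq\fm$ be ideals. The following holds for all large $N$. If $\fa'+I^N=\fa+I^N$ and if $R=Q/\fa$ and $R'=Q/\fa'$ are alike, then $\ini_I(\fa')=\ini_I(\fa)$.
\end{prop}
\begin{proof}
All lower bounds on $N$ in this proof are independent of $\fa'$. By Lemma \ref{lemPert} (3), it suffices to show that for given $k$ and large $N$,
\begin{equation}\label{eqAR}
\fa'\cap\fm^N\subseteq\fm^k\fa'.
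\end{equation}
We will only use that $\fa'+\fm^N=\fa+\fm^N$. By Lemma \ref{lemPert} (1), the inclusion \eqref{eqAR} follows if $\ini_\fq(\fa')=\ini_\fq(\fa)$ for some $\fm$-primary ideal $\fq$ that does not depend on $\fa'$. Put $d:=\dim R$.

\emph{Case (a).} The inclusion $\ini_\fm(\fa)\subseteq\ini_\fm(\fa')$ from Lemma \ref{lemPert} (1) is an equality by comparison of lengths.

\emph{Case (b).} Choose a system of parameters $y$ of $R$ with entries in $\fm^k$, and choose $t$ with $\fm^t\subseteq\fa+(y)$. Let $N\geq t+k$. Then $\fm^t\subseteq\fa'+(y)$ by Nakayama's lemma. So $y$ is a regular sequence on $R'$, which implies $\fa'\cap(y)=(y)\fa'$. Hence
\[
\fa'\cap\fm^N\subseteq\fa'\cap\big(\fm^k\fa'+(y)\big)=\fm^k\fa'.
\]

\emph{Case (c).} By case (b) we may assume $d\geq1$. We write $e(\fq,M)$ for the $d$-dimensional Hilbert--Samuel multiplicity of a finite $Q$-module $M$ of dimension $\le d$.

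We first choose $\fq$. Since $R$ is complete and reduced, the graded algebra of the integral closures of the powers of $\fm R$ is finitely generated, by a theorem of Rees \cite[Chapter 9]{HS}. A suitable Veronese subalgebra is generated in degree one. This gives an $\fm$-primary ideal $\fq\subseteq Q$ such that all $\fq^nR$ are integrally closed. Then $(t)$ is an integrally closed ideal of $R[t,\fq t^{-1}]$, with quotient $\gr_\fq R$. It has no embedded primes. Indeed, localize at an associated prime $\fp=(t):z$. The determinant trick excludes $z\fp\subseteq t\fp$, so $z\fp=(t)$ and $\fp$ is principal. Moreover, $\gr_\fq R$ is equidimensional because $R$ is complete and equidimensional, see \cite[Appendix B]{HS}. So every non-zero ideal of $\gr_\fq R$ is a module of dimension $d$. For large $N$, Lemma \ref{lemPert} (1) provides a surjection $\gr_\fq R\to\gr_\fq R'$. It is thus an isomorphism as soon as
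\begin{equation}\label{eqMult}
e(\fq,R')\geq e(\fq,R),
\end{equation}
and it remains to prove this inequality.

The module $\fa/\fa^2$ becomes free of rank $\dim Q-d$ over the total ring of fractions of $R$. Let $g$ be a tuple in $\fa$ that maps to a basis. By prime avoidance, we may change its entries by elements of $\fa^2$ so that it becomes a regular sequence. As $g$ generates $\fa$ at each minimal prime of $\fa$, there is an $h\in\fm$ outside these primes with $h\fa\subseteq(g)$. Extend $h$ to a system of parameters of $R$ by $z_1,\dots,z_{d-1}\in\fq$, and put $\fq_j:=\fq^j+(h)$. This ideal contains $z_1^j,\dots,z_{d-1}^j,h$, so $e(\fq_j,R)\le j^{d-1}e((z,h),R)$. We fix $j$ such that
\[
e(\fq_j,R)<j^d.
\]
We also fix a system of parameters $y$ of $\Gamma:=Q/(g)$ with entries in $\fq^j$.

Now choose a tuple $g'$ in $\fa'$ with $g'\equiv g$ modulo $\fm^N$, and set
\[
\Gamma':=Q/(g'),\qquad\fb:=\fa/(g),\qquad\fb':=\fa'/(g').
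\]
For large $N$ we have $\fm^{N-1}\subseteq(y,g)$ and hence $(y,g')=(y,g)$. So $\Gamma'$ is a complete intersection with system of parameters $y$. Case (b), applied to $\Gamma$ and $\Gamma'$ with $I=\fq$ and with $I=\fq_j$, shows that for large $N$,
\[
e(\fq,\Gamma')=e(\fq,\Gamma),\qquad e(\fq_j,\Gamma')=e(\fq_j,\Gamma).
\]
Moreover $h\fa'\subseteq(g)+\fm^N\subseteq(y,g')$. By Lemma \ref{lemBig}, the element $h$ is integral over $\fq^j$ modulo every minimal prime of $\Gamma'$ in the support of $\fb'$. The associativity formula for multiplicities gives $e(\fq_j,\fb')=j^de(\fq,\fb')$. We also have $e(\fq_j,\fb)=j^de(\fq,\fb)$, since $h\fb=0$. Therefore
\[
j^de(\fq,\fb')\le e(\fq_j,\Gamma')=e(\fq_j,\Gamma)=e(\fq_j,\fb)+e(\fq_j,R)<j^d\big(e(\fq,\fb)+1\big).
\]
Multiplicities are integers, so $e(\fq,\fb')\le e(\fq,\fb)$. Subtracting from $e(\fq,\Gamma')=e(\fq,\Gamma)$ gives \eqref{eqMult}.
\end{proof}

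We now pass to formal schemes and drop the common ambient ring. By a \emph{pair} $(\mcX,\mcJ)$ we mean a locally noetherian formal scheme with a coherent ideal such that $V(\mcJ)$ is a quasi-compact scheme.

\begin{cor}\label{corCone}
For every pair $(\mcX,\mcJ)$ there is a finite set $T\subseteq V(\mcJ)$ such that the following holds for all large $N$. Let $(\mcX',\mcJ')$ be a pair and let $\varphi\colon V(\mcJ^N)\to V(\mcJ'^N)$ be an isomorphism that takes $V(\mcJ)$ to $V(\mcJ')$. If $\mcO_{\mcX,x}$ and $\mcO_{\mcX',\varphi(x)}$ are alike for all $x\in T$, then the identification given by $\varphi$ in degrees $<N$ extends to an isomorphism of graded algebras $\gr_\mcJ\mcO_\mcX\cong\gr_{\mcJ'}\mcO_{\mcX'}$.
\end{cor}
\begin{proof}
The algebra $\mcG:=\gr_\mcJ\mcO_\mcX$ is of finite type on the noetherian scheme $V(\mcJ)$. Let $T$ be the image of the set of associated points of $\Spec\mcG$. Take $N\geq2$ so large that the kernel of $\Sym(\mcJ/\mcJ^2)\to\mcG$ is generated in degrees $<N$. Then $\varphi$ induces a surjection $\psi\colon\mcG\to\gr_{\mcJ'}\mcO_{\mcX'}$. A non-zero quasi-coherent ideal of $\mcG$ has a non-zero stalk at some point of $T$. So it suffices to prove the injectivity of $\psi$ at each $x\in T$, and we may do so after completion.

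Let $R,R'$ be the completed local rings and $J,J'$ the induced ideals. Fix a surjection $Q\to R$ from a power series ring over a Cohen ring. Let $\fa$ be its kernel and $I$ the preimage of $J$. By \cite[$0_{\mathrm{IV}}$, 19.8.6]{EGA}, the map $Q\to R/J^N\cong R'/J'^N$ lifts to a local homomorphism $Q\to R'$. The lift is surjective because $N\geq2$, and its kernel $\fa'$ satisfies $\fa'+I^N=\fa+I^N$. The map induced by $\psi$ is the natural surjection $\gr_IQ/\ini_I(\fa)\to\gr_IQ/\ini_I(\fa')$, as one sees in degrees $0$ and $1$. It is bijective for large $N$ by Proposition \ref{propLocal}.
\end{proof}

\section{Stable families and profinite sets}
This section proves Theorem \ref{thmStable}. Its first two parts are now immediate.

\begin{proof}[Proof of Theorem \ref{thmStable} (1) and (2)]
Fix $s_0$ and $x$. Write $\widehat\mcO_{\mcM,x}$ as a quotient of a complete regular local ring $Q$, and let $\fa_s\subseteq Q$ be the ideal of $\mcY_s$. By continuity, $\fa_s+\fm^N$ is locally constant for each $N$. If $\fa_{s_0}=Q$, then $\fa_s=Q$ near $s_0$. Otherwise we apply Proposition \ref{propLocal} with $I=\fm$.
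\end{proof}

For the rest of the section, $S$ is profinite. We recall the following from \cite[\S2]{Mi}. The space underlying $\mcM_S$ is $S\times|\mcM|$. For $U\subseteq S$ compact open and $\Spf A\subseteq\mcM$ open, the ring of sections over $U\times\Spf A$ is the adic ring $C(U,A)$ of continuous maps $U\to A$. A closed formal subscheme is locally of the form $\Spf C(U,A)/J$ for a \emph{closed} ideal $J$. This closedness is what replaces (Z2) below.

\begin{proof}[Proof of Theorem \ref{thmStable} (3)]
Elements of $C(U,A)$ are locally constant modulo any open ideal of $A$. As $\mcY$ is locally defined by finitely many of them, the family is continuous.

Fix $s_0$ and $x$. After shrinking, $\mcM=\Spf A$ with ideal of definition $I$, and the ideal sheaf $\mcJ$ of $\mcY$ is generated by the entries of some $f\in C(S,A)^m$. Let $(Q,\fm):=\mcO_{\mcM,x}$, and let $\Rel_s\subseteq Q^m$ be the module of relations of $f(s)$. Since $A\to Q$ is flat, $\Rel_{s_0}$ is generated by finitely many $a\in A^m$ with $a\cdot f(s_0)=0$ in $A$. By Lemma \ref{lemPert} (2), applied with the ideal $\fm$, it suffices to show for each such $a$ and each $k$ that
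\begin{equation}\label{eqLift}
a\in\Rel_s+\fm^kQ^m
\end{equation}
for all $s$ near $s_0$. Put $h:=a\cdot f$. This is a section of $\mcJ$ with $h(s_0)=0$.

Assume first that (Z2) holds. Let $\fk$ be the ideal sheaf of $\mcM_{s_0}$. The vanishing of $\mathcal Tor_1$ means $\mcJ\cap\fk=\fk\mcJ$. So $h=b\cdot f$ near $(s_0,x)$, with $b(s_0)=0$. For $s$ near $s_0$ we then have $a-b(s)\in\Rel_s$ and $b(s)\in\fm^kQ^m$, as required.

In the other two cases, suppose that \eqref{eqLift} fails somewhere in each neighborhood of $s_0$. It holds at $s_0$ itself. So we can choose compact open neighborhoods $V_1\supseteq V_2\supseteq\cdots$ of $s_0$ with $h(V_n)\subseteq I^n$, and points $s_n\in U_n:=V_n\setminus V_{n+1}$ at which it fails. Let $P:=(Q/\fm^k)^m$, and let $P_n$ and $\bar a$ be the images of $\Rel_{s_n}$ and $a$ in $P$. Thus $\bar a\notin P_n$.

For \emph{any} sequence $c_n\in A$, the series $g:=\sum_nc_n1_{U_n}h$ converges in $C(S,A)$, and $g$ is a section of $\mcJ$ by closedness. Hence, for each $t\in S$, we can write $g=b\cdot f$ near $(t,x)$. The class of $b(s)$ in $P$ is a constant $\bar b$ for $s$ near $t$. Evaluating at $s_n$ gives
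\begin{equation}\label{eqHump}
\bar b\equiv c_n\bar a\mod P_n
\end{equation}
for all $n$ such that $s_n$ lies in a certain neighborhood of $t$. We now choose the $c_n$ so that this is impossible.

Suppose that the residue field $\kappa(x)$ is infinite. Then so is the image of $A$ in it. We construct the $c_n$ inductively. For $E\subseteq\{1,\dots,n-1\}$, the solutions $\bar b$ of the congruences \eqref{eqHump} with indices in $E$ form a coset of $P_E:=\bigcap_{e\in E}P_e$, or the empty set. If they form a coset and $P_E\subseteq P_n$, then they lie in a single class modulo $P_n$. As $\bar a\notin P_n$, all $c\in A$ for which $c\bar a$ lies in this class have the same image in $\kappa(x)$. Choose $c_n$ to avoid the finitely many values obtained in this way. If now $\bar b$ satisfies \eqref{eqHump} for $n_1<n_2<\cdots$, then the chain $P\supseteq P_{n_1}\supseteq P_{n_1}\cap P_{n_2}\supseteq\cdots$ is strictly decreasing. Since $P$ has finite length, no $\bar b$ satisfies infinitely many of the congruences. Taking for $t$ a cluster point of $(s_n)$ gives a contradiction.

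Suppose finally that $\kappa(x)$ is finite. Then $W$ has finite residue field, so $S$ is sequentially compact. As $P$ is a finite set, there is a subsequence along which $P_n$ is constant and $s_n$ converges to some $t$. Let $c_n$ alternate between $0$ and $1$ along this subsequence. Then \eqref{eqHump} gives $\bar a\in P_n$, again a contradiction.
\end{proof}

The next result is a converse. It shows in particular that (Z1) implies (Z2) if $S$ is sequentially compact or $W$ has infinite residue field. It will not be needed later.

\begin{prop}
If the fibers of a closed formal subscheme $\mcY\subseteq\mcM_S$ form a stable family, then its ideal sheaf is of finite type and $\mcY$ satisfies (Z2).
\end{prop}
\begin{proof}
We may assume that $\mcY=\Spf B/J$ with $B=C(S,A)$. Let $I\subseteq A$ be an ideal of definition and $J_s\subseteq A$ the image of $J$ under evaluation at $s$. By Corollary \ref{corCone}, we can shrink $S$ so that $\mathfrak i:=\ini_I(J_s)$ is independent of $s$. Write $LC$ for locally constant functions. Then $\gr_IB=LC(S,\gr_IA)$ and $\ini_I(J)=LC(S,\mathfrak i)$. For the inclusion $\supseteq$ in the last equality, lift an element of $J_s\cap I^n$ to $J$, multiply it by the characteristic function of a small neighborhood of $s$, and use compactness.

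Let $G_\bullet$ be a resolution of $(\gr_IA)/\mathfrak i$ by finite free graded modules, with $G_0=\gr_IA$. Since $B$ is complete and $J$ is closed, successive approximation lifts $LC(S,G_\bullet)$, one degree at a time, to a filtered resolution $F_\bullet$ of $B/J$ by finite free $B$-modules. For a basic open $U\times\Spf A'$, the complex $F_\bullet\otimes_BC(U,A')$ has complete terms and associated graded complex $LC(U,G_\bullet\otimes_AA')$. It is therefore exact in positive degrees, and its differentials are strict. In particular the image of the last differential is closed, hence equal to the ideal of $\mcY$ on this open. So $F_\bullet\otimes_B\mcO_{\mcM_S}$ resolves $\mcO_\mcY$. Each fiber $F_\bullet\otimes_BA$ has associated graded complex $G_\bullet$ and is thus exact in positive degrees. This is (Z2).
\end{proof}

\section{Derived intersections in families}
We begin by comparing two individual intersection problems. A \emph{configuration} consists of a locally noetherian formal scheme $\mcM$ and closed formal subschemes $\mcZ_i=V(\mcJ_i)$, $1\le i\le r$, whose intersection $Z$ is a quasi-compact scheme. No base ring is fixed. We put
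\[
\mcZ_0:=\mcM,\qquad\mcJ:=\mcJ_1+\dots+\mcJ_r,\qquad Z^{(N)}:=V(\mcJ^N),\qquad K:=\mcO_{\mcZ_1}\Lt\cdots\Lt\mcO_{\mcZ_r}.
\]
The data of a second configuration are marked with a prime.

\begin{thm}\label{thmDet}
For every configuration there is a finite set $T\subseteq Z$ such that the following holds for all large $N$. Consider a second configuration and an isomorphism $\varphi\colon Z^{(N)}\to Z'^{(N)}$ that takes $\mcZ_i\cap Z^{(N)}$ to $\mcZ'_i\cap Z'^{(N)}$ for all $i$. Assume that $\mcO_{\mcZ_i,x}$ and $\mcO_{\mcZ'_i,\varphi(x)}$ are alike for $x\in T$ and $0\le i\le r$. Then there is a complex of $\mcO_{Z^{(N)}}$-modules whose direct images in $D(\mcM)$ and $D(\mcM')$ are isomorphic to $K$ and $K'$.
\end{thm}

The idea is to express $K$ through bounded Koszul algebras and to truncate these. The truncation is Serre's \cite[Chapter IV, A.3]{Se}; it was applied to Poincar\'e series by Levin \cite{Le}. As in \cite{Ye}, extension by zero makes the construction global. We use that dg modules over a sheaf of dg algebras have K-flat resolutions, and that these compute derived tensor products \cite[Chapter ``Differential Graded Sheaves'']{Stacks}.

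\begin{proof}
Completion along $Z$ is flat, and the cohomology sheaves of $K$ are killed by $\mcJ$. So $K$ is the direct image of its analogue on the completion. We may hence assume that $\mcJ$ is an ideal of definition, and likewise for $\mcJ'$. All sheaves then live on the topological space of $Z$. Write $\mcO:=\mcO_\mcM$.

\emph{Step 1: Koszul algebras.} Choose a finite affine open covering of $\mcM$, and on each of its members a finite non-empty system of generators of each $\mcJ_i$. Index the chosen sections of $\mcJ_i$ by a set $\Lambda_i$. Thus $\lambda\in\Lambda_i$ gives an affine open $j_\lambda\colon U_\lambda\to\mcM$ and a section $f_\lambda\in\mcJ_i(U_\lambda)$. Let $\mcA_i$ be the Koszul algebra of the map
\[
(f_\lambda)\colon\bigoplus_{\lambda\in\Lambda_i}j_{\lambda,!}\mcO_{U_\lambda}\longrightarrow\mcO.
\]
Its stalk at $x$ is the usual Koszul complex of those $f_\lambda$ with $x\in U_\lambda$. So it is a bounded complex of flat $\mcO$-modules, with an augmentation $\mcA_i\to\mcO_{\mcZ_i}$. Define the graded-commutative dg algebras
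\[
\mcA:=\mcA_1\otimes_\mcO\cdots\otimes_\mcO\mcA_r,\qquad
\mcB_i:=\mcO_{\mcZ_i}\otimes_{\mcA_i}\mcA=\mcO_{\mcZ_i}\otimes_\mcO\bigotimes_{l\ne i}\mcA_l.
\]
Let $\mcP_i\to\mcO_{\mcZ_i}$ be a K-flat resolution over $\mcA_i$. It is also K-flat over $\mcO$, since $\mcA_i$ is. The module $\mcQ_i:=\mcP_i\otimes_{\mcA_i}\mcA$ is a K-flat resolution of $\mcB_i$ over $\mcA$. Hence
\begin{equation}\label{eqK}
K\cong\mcP_1\otimes_\mcO\cdots\otimes_\mcO\mcP_r=\mcQ_1\otimes_\mcA\cdots\otimes_\mcA\mcQ_r.
\end{equation}

\emph{Step 2: acyclic ideals.} Let $C$ be one of $\mcA,\mcB_1,\dots,\mcB_r$, with homological indexing. Filter it by the dg ideals
\[
F^nC:=\bigoplus_{p\geq0}\mcJ^{n-p}C_p.
\]
Then $\gr_F\mcA$ is the Koszul complex over $\gr_\mcJ\mcO$ of the classes of the $f_\lambda$ in degree one. Similarly, $\gr_F\mcB_i$ is the Koszul complex over $\gr_\mcJ\mcO_{\mcZ_i}$ of the classes of the $f_\lambda$ with $\lambda\notin\Lambda_i$. In both cases, and at every point, these classes generate the ideal of elements of positive degree. The Koszul homology is finitely generated and killed by this ideal, so it vanishes in large degrees. Only finitely many sets of indices $\lambda$ occur as the point varies, and the corresponding intersections of the $U_\lambda$ are noetherian. So there is an $N_0$ such that $\gr^n_FC$ is acyclic for all $n\geq N_0$ and all $r+1$ choices of $C$.

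It follows that $F^NC$ is acyclic for $N\geq N_0$. Indeed, a cycle in a stalk of $F^NC_p$ lies in $d(F^NC_{p+1})+\mcJ^{n-p}C_p$ for every $n\geq N$. By Krull's intersection theorem, it lies in $d(F^NC_{p+1})$.

\emph{Step 3: truncation.} For $N\geq N_0$, put $\bar\mcA:=\mcA/F^N\mcA$ and $\bar\mcB_i:=\mcB_i/F^N\mcB_i$. These are dg algebras over $\mcO/\mcJ^N$, and the quotient maps are quasi-isomorphisms. By K-flatness, $\mcQ_i\to\mcQ_i\otimes_\mcA\bar\mcA$ is a quasi-isomorphism. Its target is thus a K-flat resolution of $\bar\mcB_i$ over $\bar\mcA$. The right hand side of \eqref{eqK} is also K-flat over $\mcA$, so tensoring it with $\bar\mcA$ does not change its class in $D(\mcM)$. This shows that $K$ is the direct image of
\begin{equation}\label{eqKbar}
\bar K:=\bar\mcB_1\Lt_{\bar\mcA}\cdots\Lt_{\bar\mcA}\bar\mcB_r\in D(Z^{(N)}).
\end{equation}

\emph{Step 4: comparison.} Let $T$ be the union of the sets given by Corollary \ref{corCone} for the pairs $(\mcZ_i,\mcJ\mcO_{\mcZ_i})$, $0\le i\le r$. Let $N\geq\max(N_0,2)$ be large enough for all these pairs. We identify $Z^{(N)}$ and $Z'^{(N)}$ by $\varphi$. Each $U_\lambda$ is affine in $Z'$, hence in $\mcM'$. So for $\lambda\in\Lambda_i$, the class of $f_\lambda$ modulo $\mcJ^N$ lifts to some $f'_\lambda\in\mcJ'_i(U_\lambda)$. Define $\mcA'$ and $\mcB'_i$ with these sections. Formula \eqref{eqK} holds for them, as its proof only uses that $f'_\lambda$ is a section of $\mcJ'_i$.

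Corollary \ref{corCone} gives $\gr_F\mcA'\cong\gr_F\mcA$ and $\gr_F\mcB'_i\cong\gr_F\mcB_i$. So the conclusions of Steps 2 and 3 hold for the second configuration with the same $N_0$. Finally, the algebras $\bar\mcA$, $\bar\mcB_i$ and the maps between them only depend on $\mcO/\mcJ^N$ and on the images of the $\mcJ_i$ and $f_\lambda$ in it. They therefore agree with $\bar\mcA'$ and $\bar\mcB'_i$, and $K'$ is also the direct image of \eqref{eqKbar}.
\end{proof}

If all $\mcZ_i$ and $\mcZ'_i$, including the ambient spaces, are Cohen--Macaulay of matching dimensions, then the existence of $\varphi$ is the only hypothesis of Theorem \ref{thmDet}. One of $\mcM$ and $\mcM'$ may have mixed and the other equal characteristic.

\begin{proof}[Proof of Theorem \ref{thmMain}]
We prove (1). Each $K(s)$ is the extension by zero of its restriction to the given quasi-compact open, so we may assume that $\mcM$ is noetherian. Let $\mcJ_{i,s}$ and $\mcJ_s$ be the ideals of $\mcZ_{i,s}$ and $\mcZ_s$. Since $\mcZ_{s_0}$ is a scheme, $\mcJ:=\mcJ_{s_0}$ contains an ideal of definition $\mcI$. Take $T$ and $N\geq2$ from Theorem \ref{thmDet} for the configuration at $s_0$. By continuity, for $s$ near $s_0$ and all $i$,
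\[
\mcJ_{i,s}+\mcI^N=\mcJ_{i,s_0}+\mcI^N.
\]
Summing over $i$ gives $\mcJ_s+\mcI^N=\mcJ$. As $\mcI^N\subseteq\mcI\mcJ$, Nakayama's lemma shows $\mcJ_s=\mcJ$. We also obtain $\mcJ_{i,s}+\mcJ^N=\mcJ_{i,s_0}+\mcJ^N$. By stability, we can shrink the neighborhood so that the Hilbert functions of the $\mcZ_{i,s}$ at the points of $T$ are constant on it. Theorem \ref{thmDet} with $\mcM'=\mcM$ and $\varphi=\mathrm{id}$ now gives $K(s)\cong K(s_0)$.

We turn to (2). The annihilator of $H^0(\mcO_{\mcY_s}\Lt\mcO_X)$ is the ideal of $\mcY_s\cap X$. Letting $X$ run through the subschemes given by ideals of definition, we see that the family is continuous. Fix $s_0$ and $x$, and let $\fa_s\subseteq Q:=\mcO_{\mcM,x}$ be the ideal of $\mcY_s$. Let $c$ and $k$ be as in Lemma \ref{lemPert} for generators of $\fa_{s_0}$ and $I=\fm$. Define $X$ by the $k$-th power of the ideal of the reduced closure of $x$. The stalks at $x$ of $H^0$ and $H^{-1}$ of $\mcO_{\mcY_s}\Lt\mcO_X$ are
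\[
Q/(\fa_s+\fm^k)\qquad\text{and}\qquad(\fa_s\cap\fm^k)/\fm^k\fa_s.
\]
So the length of $\fa_s/\fm^k\fa_s$ is constant near $s_0$. Choose $N>2c$ with $\fa_{s_0}\cap\fm^N\subseteq\fm^k\fa_{s_0}$. The quotient $\fa_s/(\fm^k\fa_s+(\fa_s\cap\fm^N))$ only depends on $\fa_s+\fm^N$, so its length is constant near $s_0$ as well. The two lengths agree at $s_0$. Hence $\fa_s\cap\fm^N\subseteq\fm^k\fa_s$ for $s$ near $s_0$, and Lemma \ref{lemPert} (3) gives $\ini_\fm(\fa_s)=\ini_\fm(\fa_{s_0})$.
\end{proof}

\begin{ex}\label{exSharp}
In each of the following cases, $\Int(s)$ is defined for all $s$ but is not locally constant. Let $\mbN=\{1,2,\dots\}$ and let $\pi\in W$ be a uniformizer.
\begin{enumerate}
\item \emph{(Z1) and (Z3) do not suffice for all $S$ and $W$.} Let $\mcM=\Spf\mbZ_p$ and let $S$ be the Stone--\v Cech compactification of $\mbN$. For $U\subseteq S$ compact open, $C(U,\mbZ_p)=\prod_{n\in U\cap\mbN}\mbZ_p$. The element $f=(p^n)_n$ is a non-zero divisor in each of these rings and generates the closed ideal $\prod p^n\mbZ_p$. So $\mcZ_1=V(f)$ and $\mcZ_2=V(p)$ satisfy (Z1) and (Z3). But $f$ vanishes outside the dense subset $\mbN$. Thus $\Int(s)=0$ for $s\in\mbN$, and $\Int(s)=1$ otherwise.
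\item \emph{Quasi-compactness is needed.} Let $\mcM=\coprod_{n\in\mbN}\Spf W$, $S=\mbN\cup\{\infty\}$ and $r=1$. Let $\mcZ_{1,n}$ be the closed point of the $n$-th component and $\mcZ_{1,\infty}=\emptyset$. This family is stable, but $\Int(n)=1$ and $\Int(\infty)=0$.
\item \emph{The two alternatives of Corollary \ref{corMain} cannot be mixed within one family.} Let $\mcM=\Spf W[[v,x,y]]$, with the topology of the maximal ideal, and let $S=\mbN\cup\{\infty\}$. Define $\mcZ_{1,n}$ by
\[
(x,y)\cap(x-\pi^n,y-v^n)=(x,y)\cdot(x-\pi^n,y-v^n)
\]
and $\mcZ_{1,\infty}$ by $(x,y)^2$. This family is continuous of pure codimension $2$. The $\mcZ_{1,n}$ are reduced and $\mcZ_{1,\infty}$ is Cohen--Macaulay. The intersection with $\mcZ_2=V(\pi,v)$ is constant as a scheme, but $\Int(n)=2$ and $\Int(\infty)=3$.
\end{enumerate}
\end{ex}

\section{Application to the AFL}
The cycles in the AFL are translates of fixed cycles and special divisors. We treat translates on arbitrary Rapoport--Zink spaces first.

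(1) Let $\mcN$ be a Rapoport--Zink space with framing object $\mathbb X$, and let $G$ be the group of self-quasi-isogenies of $\mathbb X$ that acts on it. Let $\mcI$ be an ideal of definition of a quasi-compact open of $\mcN$. Since $\End(\mathbb X)$ is a finite $\mbZ_p$-module, there is an $a\geq1$ such that $p^a\End(\mathbb X)$ lifts to endomorphisms of the universal $p$-divisible group over $V(\mcI)$. The open subgroup $G\cap(1+p^a\End(\mathbb X))$ then acts trivially on $V(\mcI)$. So the family $(g\mcY)_{g\in G}$ is continuous for every closed formal subscheme $\mcY\subseteq\mcN$. It is even stable, because an element $h$ that fixes $x$ identifies the local rings of $g\mcY$ and $hg\mcY$ at $x$. The same applies to products of such spaces, and Theorem \ref{thmMain} gives the following.

\begin{cor}
Let $\mcM$ be a finite product of Rapoport--Zink spaces and $G$ the product of their groups. Let $\mcY_1,\dots,\mcY_r\subseteq\mcM$ be closed formal subschemes. Let $S\subseteq G^r$ be a subset on which the intersections $g_1\mcY_1\cap\dots\cap g_r\mcY_r$ are schemes and lie in one quasi-compact open. Then the isomorphism class of $\mcO_{g_1\mcY_1}\Lt\cdots\Lt\mcO_{g_r\mcY_r}$ is locally constant on $S$.
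\end{cor}

Nothing is assumed about the singularities of $\mcM$ or the $\mcY_i$. For example, the corollary applies to the diagonal of $\mcN\times\mcN$ whether or not it satisfies (Z1).

(2) Now let $\mcN$ be the unitary Rapoport--Zink space of \cite[\S4]{Mi}, which is formally smooth over $W=\mcO_{\breve F}$. Let $V$ be its space of special homomorphisms, $\mcZ(u)\subset\mcN$ the Kudla--Rapoport divisor of $u\in V\setminus\{0\}$, and $\Delta$ the diagonal of $\mcM=\mcN\times_{\Spf W}\mcN$. For a regular semi-simple pair $(g,u)\in G\times V$, the intersection number of the AFL is the Euler characteristic of
\[
K(g,u):=\mcO_\Delta\Lt_{\mcO_\mcM}\mcO_{(\mathrm{id}\times g)\Delta}\Lt_{\mcO_\mcM}\mcO_{\mcZ(u)\times\mcN}.
\]

\begin{thm}
The isomorphism class of $K(g,u)$ in $D(\mcM)$ is locally constant on the set of regular semi-simple pairs. In particular, so is that of each cohomology sheaf of $K(g,u)$.
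\end{thm}
\begin{proof}
The first two families are stable by (1). Given $\mcI$ as in (1), all vectors $v$ of some lattice in $V$ lift to homomorphisms over $V(\mcI)$, see \cite[Lemma 4.4]{Mi}. For these, $\mcZ(u+v)\cap V(\mcI)=\mcZ(u)\cap V(\mcI)$. So the third family is continuous. It consists of Cartier divisors in a regular formal scheme and is thus stable by Theorem \ref{thmStable} (2). The schematic intersections are proper schemes, as recalled in \cite[\S4 (5)]{Mi}. Their underlying sets are locally constant by the Dieudonn\'e-theoretic argument in the proof of \cite[Lemma 4.5]{Mi}. So Theorem \ref{thmMain} applies in a neighborhood of each regular semi-simple pair.
\end{proof}

Fixing a vector $u$ of norm one gives the same statement for the group version of the AFL.

\begin{thebibliography}{99}
\bibitem{An} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES 127 (2018), 71--93.
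\bibitem{CdJ} B. Conrad and A. J. de Jong, \emph{Approximation of versal deformations}, J. Algebra 255 (2002), 489--515.
\bibitem{Du} L. Duarte, \emph{Betti numbers under small perturbations}, J. Algebra 594 (2022), 138--153.
\bibitem{Ei} D. Eisenbud, \emph{Adic approximation of complexes, and multiplicities}, Nagoya Math. J. 54 (1974), 61--67.
\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, Premi\`ere partie}, Publ. Math. IH\'ES 20 (1964).
\bibitem{Hi} H. Hironaka, \emph{On the equivalence of singularities I}, in: Arithmetical Algebraic Geometry, Harper \& Row, 1965, 153--200.
\bibitem{Ho} M. Hochster, \emph{Solid closure}, Contemp. Math. 159 (1994), 103--172.
\bibitem{HH} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992), 53--89.
\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.
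\bibitem{Le} G. Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra 37 (1975), 266--289.
\bibitem{Li} X. Li, \emph{On the arithmetic Siegel--Weil formula for orthogonal Shimura varieties over a general totally real field}, arXiv:2610.31173.
\bibitem{MQS} L. Ma, P. H. Quy and I. Smirnov, \emph{Filter regular sequence under small perturbations}, Math. Ann. 378 (2020), 243--254.
\bibitem{Mi} A. Mihatsch, \emph{Local constancy of intersection numbers}, Algebra Number Theory 16 (2022); arXiv:2004.12172.
\bibitem{QT} P. H. Quy and N. V. Trung, \emph{When does a perturbation of the equations preserve the normal cone?}, arXiv:2012.14719.
\bibitem{Se} J.-P. Serre, \emph{Local Algebra}, Springer, 2000.
\bibitem{ST} V. Srinivas and V. Trivedi, \emph{The invariance of Hilbert functions of quotients under small perturbations}, J. Algebra 186 (1996), 1--19.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
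\bibitem{SS} J. R. Strooker and J. St\"uckrad, \emph{Monomial conjecture and complete intersections}, Manuscripta Math. 79 (1993), 153--159.
\bibitem{Tr} V. D. Trung, \emph{On the stability of Bass and Betti numbers under ideal perturbations in a local ring}, arXiv:2507.22364.
\bibitem{Ye} A. Yekutieli, \emph{The derived category of sheaves of commutative DG rings (preview)}, arXiv preprint, 2016.
\bibitem{Zh} W. Zhang, \emph{Weil representation and Arithmetic Fundamental Lemma}, Ann. of Math. 193 (2021), 863--978.
\end{thebibliography}

\end{document}
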